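# A short proof of universality of the annealed complexity in the spherical pure $p$-spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lu and Sen proved that the annealed complexity of the spherical pure $p$-spin model does not change when part of the Gaussian disorder is replaced by strictly subgaussian disorder. We give a short proof of their theorem. It rests on one elementary replacement inequality, in which the comparison Gaussian has a slightly changed variance. The only other inputs are three textbook facts about Gaussian variables.

## 1. Introduction

Call a real random variable $X$ *strictly subgaussian* if $\mathbb EX=0$, $\mathbb EX^2=1$ and $\mathbb Ee^{\lambda X}\le e^{\lambda^2/2}$ for all $\lambda\in\mathbb R$.

Fix $p\ge3$ and $0\le t<1$. For each $N$, let $J=(J_I)_{I\in[N]^p}$ have independent strictly subgaussian entries, whose laws may depend on $I$ and $N$. Let $G$ be an independent array of independent standard Gaussians. Then
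$$W=\sqrt{1-t}\,G+\sqrt t\,J$$
also has independent strictly subgaussian entries. For an array $w$, put
$$f_w(x)=\sum_{I\in[N]^p}w_Ix_I,\qquad x_I=x_{i_1}\cdots x_{i_p}.$$

Let $S$ be the unit sphere of $\mathbb R^N$. The Hamiltonian is $H_t(\sqrt Nx)=\sqrt Nf_W(x)$ for $x\in S$. Let $\mathrm{Crt}_t(B)$ be the number of critical points of $f_W|_S$ whose energy $H_t/N=f_W/\sqrt N$ lies in $B$.

With $\mu_{\rm sc}$ the semicircle law on $[-2,2]$, set
$$\gamma=\sqrt{\frac p{p-1}},\qquad \Omega(z)=\int\log|\lambda-z|\,\mu_{\rm sc}(d\lambda),\qquad \Sigma(a)=\frac{1+\log(p-1)}2+\Omega(\gamma a)-\frac{a^2}2 .$$

**Theorem 1.** For every nonempty open set $B\subseteq\mathbb R$,
$$\lim_{N\to\infty}\frac1N\log\mathbb E\,\mathrm{Crt}_t(B)=\sup_{a\in B}\Sigma(a).$$
In particular, the limit does not depend on $t\in[0,1)$.

Taking $B=(-\infty,u)$ gives the main theorem of Chen, Lu and Sen [CLS, Theorem 1.1], under the same hypotheses.

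### Earlier work

The Gaussian case $t=0$ is due to Auffinger, Ben Arous and Černý [ABC]. Kivimae and McKenna [KM] proved the lower bound more generally, for mixed models and subexponential $J$. Kim [K] proved universality of a regularized Kac–Rice functional restricted to delocalized points. He also showed that matching finitely many moments does not give universality of the true count.

To my knowledge, the only previous proof of the equality is the one in [CLS]. It has two main parts.

- The Hessian determinant is treated using convex concentration for subgaussian vectors [CDG], operator norm bounds, a semicircle law for the non-Gaussian Hessian [H], and a Wegner estimate [APSSS].
- The energy and gradient are treated through a joint large deviation principle and Varadhan's lemma. That principle is proved using complex moment generating functions, the Brascamp–Lieb and Poincaré inequalities, and the Gärtner–Ellis theorem.

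### What is new

The contribution here is the proof, which uses none of the tools in this list. Two observations replace them.

1. **Lindeberg replacement with Gaussians of variance $1\pm\delta$** (Lemma 2). The change of variance absorbs the errors that involve first derivatives. For upper bounds, no control of first derivatives is needed at all. This one lemma handles the determinant, the gradient and the energy.
2. **The energy integral regularizes the determinant** (Lemma 5). The Kac–Rice formula already integrates over the energy, and changing the energy shifts the whole spectrum. So no estimate on small eigenvalues is needed.

Several ideas are borrowed. From [CLS] I keep the conditioning on $J$ in the Kac–Rice formula, and the splitting of coefficients by influence, with the loss paid for by the volume of the sphere. These steps are proved in full below. For Lindeberg's method see [C]; versions with relative error appear in [FHL] and, for Kac–Rice integrands, in [K]. Using strict subgaussianity for upper bounds and delocalization for lower bounds follows [GH]. The regularization $\log|\lambda-i\eta|$ is standard; see [BBM].

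### The three inputs

**Kac–Rice formula** ([AT, Theorem 12.1.1], [AW, Chapter 6]). Let $f$ be a polynomial with jointly Gaussian, not necessarily centered, coefficients. Suppose that $(f,\nabla_Sf,\nabla_S^2f)(x)$ is nondegenerate for each $x\in S$, and let $\varphi_x$ be the density of $(f,\nabla_Sf)(x)$. The mean number of critical points of $f|_S$ with value in an open set $O$ is
$$\int_S\int_O\varphi_x(v,0)\,\mathbb E\big[\,|\det\nabla_S^2f(x)|\;\big|\;f(x)=v,\ \nabla_Sf(x)=0\big]\,dv\,dx .$$

**Gaussian concentration** [BLM, Theorem 5.5]. If $F$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\log\mathbb Ee^F\le\mathbb EF+L^2/2$.

**Wigner's theorem for the GOE** [AGZ, Theorem 2.1.1]. The mean spectral measure of an $n\times n$ GOE matrix with off-diagonal variance $(1+o(1))/n$ converges weakly to $\mu_{\rm sc}$. The second moments are bounded, so it also converges in Wasserstein-1 distance, that is, uniformly over 1-Lipschitz test functions.

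## 2. The replacement lemma

**Lemma 2.** There is an absolute constant $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. Let $X\in\mathbb R^m$ have independent strictly subgaussian coordinates, and let $g\in\mathbb R^m$ be standard Gaussian. Suppose that $\Phi\in C^3(\mathbb R^m)$ satisfies, everywhere and for every $i$,
$$|\partial_i^2\Phi|\le\varepsilon_i^2,\qquad|\partial_i^3\Phi|\le\varepsilon_i^3,\qquad\text{where }0\le\varepsilon_i\le\delta^2.$$

(a) Then
$$\mathbb Ee^{\Phi(X)}\le e^{\delta\sum_i\varepsilon_i^2}\;\mathbb Ee^{\Phi(\sqrt{1+\delta}\,g)}.$$

(b) If also $|\partial_i\Phi|\le\delta^2$ everywhere and for every $i$, then
$$\mathbb Ee^{\Phi(X)}\ge e^{-\delta\sum_i\varepsilon_i^2}\;\mathbb Ee^{\Phi(\sqrt{1-\delta}\,g)}.$$

*Proof.* By Tonelli's theorem we may replace one coordinate at a time. So assume $m=1$, write $\varepsilon=\varepsilon_1$, and normalize $\Phi(0)=0$. All implied constants below are absolute.

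Put $\lambda=\Phi'(0)$, $\kappa=\Phi''(0)$ and $r(s)=\Phi(s)-\lambda s$. Then
$$|\kappa|\le\varepsilon^2,\qquad |r(s)|\le\varepsilon^2s^2/2,\qquad|r(s)-\kappa s^2/2|\le\varepsilon^3|s|^3/6 .$$
Let $\Lambda=\log\mathbb Ee^{\lambda X}\in[0,\lambda^2/2]$, and let $\tilde{\mathbb E}$ denote expectation weighted by the density $e^{\lambda X-\Lambda}$. We claim that
$$\log\mathbb Ee^{\Phi(X)}=\Lambda+\log\tilde{\mathbb E}e^{r(X)}=\Lambda+\frac\kappa2+O(\varepsilon^3+\varepsilon\lambda^2).\tag{1}$$
The first equality is the definition of $\tilde{\mathbb E}$. For the second we use the bound
$$\mathbb Ee^{X^2/4}=\mathbb Ee^{gX/\sqrt2}\le\mathbb Ee^{g^2/4}=\sqrt2,$$
where $g$ is independent of $X$.

*Case $|\lambda|\le1$.* The density is at most $e^{|X|}$, and $\tilde{\mathbb E}X^2=1+O(|\lambda|)$. Taylor's formula gives
$$e^{r(s)}=1+\kappa s^2/2+O\big(\varepsilon^3(1+s^4)e^{s^2/8}\big).$$
Hence $\tilde{\mathbb E}e^{r(X)}=1+\kappa/2+O(\varepsilon^3+\varepsilon^2|\lambda|)$. Take logarithms and use $2\varepsilon^2|\lambda|\le\varepsilon^3+\varepsilon\lambda^2$ to get (1).

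*Case $|\lambda|>1$.* From $\lambda s\le s^2/8+2\lambda^2$ we get $\tilde{\mathbb E}e^{X^2/8}\le\sqrt2e^{2\lambda^2}\le e^{3\lambda^2}$. Jensen's inequality, applied twice, gives
$$\big|\log\tilde{\mathbb E}e^{r(X)}\big|\le\log\tilde{\mathbb E}e^{\varepsilon^2X^2/2}\le4\varepsilon^2\log\tilde{\mathbb E}e^{X^2/8}\le12\varepsilon^2\lambda^2 .$$
Since $|\kappa|\le\varepsilon^2\lambda^2$, (1) follows again.

Now apply (1) also to the variable $g$ and the function $s\mapsto\Phi(\sqrt{1\pm\delta}\,s)$, and subtract. As $\varepsilon\le\delta^2$,
$$\log\frac{\mathbb Ee^{\Phi(X)}}{\mathbb Ee^{\Phi(\sqrt{1\pm\delta}\,g)}}=\Big(\Lambda-\frac{\lambda^2}2\Big)\mp\frac\delta2(\lambda^2+\kappa)+O\big(\delta^2(\lambda^2+\varepsilon^2)\big).$$
In (a), the first bracket is at most $0$. In (b), it is $O(|\lambda|^3)=O(\delta^2\lambda^2)$ and joins the error term. For small $\delta_0$, the error term is at most $\frac\delta2(\lambda^2+\varepsilon^2)$ in absolute value. So the right side is at most $\delta\varepsilon^2$ in (a), and at least $-\delta\varepsilon^2$ in (b). ∎

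From now on $N$ is large and **$\delta=1/\log N$**. In every application, $\max_i\varepsilon_i=O(N^{-1/3})$ and $\sum_i\varepsilon_i^2=O(N)$. Thus $\varepsilon_i\le\delta^2$ holds, and the replacement costs a factor $e^{o(N)}$.

## 3. The Kac–Rice formula

Let $n=N-1$. For $x\in S$, choose an orthonormal basis $y_1,\dots,y_n$ of $x^\perp$. Define a vector $V(w)=(V_0,\dots,V_n)$ and a symmetric $n\times n$ matrix $M(w)$ by
$$V_0=f_w(x),\qquad V_j=\frac{\langle y_j,\nabla f_w(x)\rangle}{\sqrt p},\qquad M_{jk}=\frac{\langle y_j,\nabla^2f_w(x)y_k\rangle}{\sqrt{p(p-1)N}}\qquad(1\le j,k\le n).$$
The quantities $V_0$, $\sum_{j\ge1}V_j^2$ and the spectrum of $M$ do not depend on the basis.

The field $f_G$ has covariance $\langle x,x'\rangle^p$, so its law is rotation invariant. Taking $x,y_1,\dots,y_n$ to be the coordinate vectors, one reads off that:

- $V(G)$ is a standard Gaussian vector in $\mathbb R^N$;
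- $M(G)$ is an independent GOE matrix, with variance $1/N$ off the diagonal and $2/N$ on it.

Both $V$ and $M$ are linear in $w$. Write $V(w)=\sum_Iw_Iv_I$ and $M(w)=\sum_Iw_IA_I$. Then
$$\sum_I|v_I|^2=N,\qquad\sum_I\|A_I\|_{\rm F}^2=n,\qquad|v_I|\le\sum_{k=1}^p\prod_{l\ne k}|x_{i_l}|,\qquad\|A_I\|_{\rm F}\le\frac p{\sqrt N}.\tag{2}$$
The two sums equal $\mathbb E|V(G)|^2$ and $\mathbb E\|M(G)\|_{\rm F}^2$. The two bounds follow from the product rule; note that $|v_I|\le|\nabla x_I|$ because $\langle x,\nabla x_I\rangle=px_I$.

At a point where $f_W(x)=\sqrt Na$, the spherical Hessian is
$$\nabla^2f_W(x)|_{x^\perp}-pf_W(x)\,\mathrm{Id}=\sqrt{p(p-1)N}\,\big(M(W)-\gamma a\big).$$
Given $J$, the vector $V(W)$ is Gaussian with mean $\sqrt t\,V(J)$ and covariance $(1-t)\mathrm{Id}$, and it is independent of $M(W)$. With $e_0=(1,0,\dots,0)$, put
$$Q_a(w)=\frac{|\sqrt t\,V(w)-\sqrt Na\,e_0|^2}{2(1-t)},\qquad Q_a=Q_a(J).$$

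From now on $x$ is uniform on $S$ and independent of $(J,G)$. We write $\mathbb E$ for the full expectation, and $\mathbb E^x$ for expectation with $x$ fixed. Applying Kac–Rice given $J$, and then averaging over $J$, we obtain
$$\mathbb E\,\mathrm{Crt}_t(B)=K_N\int_B\mathbb E\Big[e^{-Q_a}\,\big|\det(M(W)-\gamma a)\big|\Big]\,da,\tag{3}$$
where $K_N=|S|\,(p-1)^{n/2}\big(\frac N{2\pi(1-t)}\big)^{N/2}$.

Set
$$\Psi(a)=\tfrac12\log(1-t)-\tfrac12a^2.$$
Stirling's formula gives $|S|=(2\pi e/N)^{N/2}e^{o(N)}$, so
$$\lim_{N\to\infty}\tfrac1N\log K_N+\Psi(a)+\Omega(\gamma a)=\Sigma(a).\tag{4}$$

We estimate the two factors in (3) separately, and then combine them by Hölder's inequality.

## 4. The two factors

**Proposition 3 (determinant).** Let $h$ be a fixed finite real linear combination of functions $\lambda\mapsto\log|\lambda-z|$ with $z\notin\mathbb R$. Uniformly in $x\in S$ and $s\in\mathbb R$,
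$$\log\mathbb E^xe^{\operatorname{tr}h(M(W)-s)}\le n\int h(\lambda-s)\,\mu_{\rm sc}(d\lambda)+o(N).$$

*Proof.* Write $\partial_I=\partial/\partial w_I$. For $k=2,3$,
$$\big|\partial_I^k\log|\det(M-s-z)|\big|=(k-1)!\,\Big|\operatorname{Re}\operatorname{tr}\big[((M-s-z)^{-1}A_I)^k\big]\Big|\le2\Big(\frac{\|A_I\|_{\rm F}}{|\operatorname{Im}z|}\Big)^k.$$
By (2), Lemma 2(a) applies with $\varepsilon_I=C_h\|A_I\|_{\rm F}$. It therefore suffices to bound $\log\mathbb E^xe^F$, where
$$F=\operatorname{tr}h\big(\sqrt{1+\delta}\,M(G)-s\big).$$

The map $A\mapsto\operatorname{tr}h(A)$ has gradient $h'(A)$, of Frobenius norm at most $\sqrt n\|h'\|_\infty$. Also, $M(G)$ is $\sqrt{2/N}$ times a standard Gaussian vector in the space of symmetric matrices with the Frobenius norm. So $F$ is a $2\|h'\|_\infty$-Lipschitz function of that vector, and $\log\mathbb E^xe^F\le\mathbb E^xF+O(1)$.

By Wigner's theorem, $\mathbb E^xF=n\int h(\lambda-s)\,\mu_{\rm sc}(d\lambda)+o(N)$. This is uniform in $s$, because all translates of $h$ have the same Lipschitz constant. ∎

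**Proposition 4 (energy and gradient).**

(a) Uniformly in $a\in\mathbb R$, $\ \log\mathbb Ee^{-Q_a}\le N\Psi(a)+(1+a^2)\,o(N)$.

(b) For each fixed $a$, $\ \log\mathbb Ee^{-Q_a}\ge N\Psi(a)-o(N)$.

Both parts use the Gaussian integral
$$\mathbb Ee^{-cZ^2/2}=(1+c\sigma^2)^{-1/2}\exp\Big(-\frac{cm^2}{2(1+c\sigma^2)}\Big),\qquad Z\sim\mathcal N(m,\sigma^2),\ c\ge0.\tag{5}$$

*Proof of (a).* We show that for fixed $c\ge0$, uniformly in $\theta\in\mathbb R$,
$$\mathbb E\exp\Big(\theta V_0(J)-\frac c2\sum_{j=1}^nV_j(J)^2\Big)\le(1+c)^{-N/2}\,e^{(1+\delta)\theta^2/2+o(N)}.\tag{6}$$
This suffices. Indeed, completing the square gives
$$-\frac{(\sqrt t\,V_0-\sqrt Na)^2}{2(1-t)}\le\sqrt{tN}\,aV_0-\frac{(1+t)Na^2}2,$$
so (a) follows from (6) with $\theta=\sqrt{tN}\,a$ and $c=t/(1-t)$.

*Step 1: replace the coefficients of small influence.* Put $\ell=2\lceil N^{2/3}\rceil$ and $d=N-\ell-2$. Fix $x$. Let $L$ index its $\ell$ largest coordinates in absolute value, and let $D=[N]\setminus L$. Then $|x_i|\le N^{-1/3}$ for $i\in D$. Write $x_L,x_D$ for the corresponding parts of $x$, and put $\rho=|x_D|$, which is almost surely positive.

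Choose the basis so that $y_1,\dots,y_d$ are supported on $D$. The exponent in (6) is at most $\Phi(J)$, where
$$\Phi=\theta V_0-\frac c2\sum_{j=1}^dV_j^2 .$$

Call $I$ *light* if at least two of its $p$ entries, counted with multiplicity, lie in $D$. Call it *heavy* otherwise. Split arrays accordingly as $w=w^{\rm light}+w^{\rm heavy}$.

For light $I$, (2) gives $|v_I|\le pN^{-1/3}$. Also $|\partial_I^2\Phi|\le c|v_I|^2$ and $\partial_I^3\Phi=0$. Conditionally on $J^{\rm heavy}$, Lemma 2(a) with $\varepsilon_I=\sqrt c\,|v_I|$ gives
$$\mathbb E^xe^{\Phi(J)}\le e^{c\delta N}\,\mathbb E^xe^{\Phi(\tilde J)},\qquad\tilde J=J^{\rm heavy}+\sqrt{1+\delta}\,G^{\rm light}.$$

*Step 2: integrate the Gaussians.* The heavy part of $f_G$ is affine in the coordinates from $D$. It has the form $\alpha+\langle\beta,x_D\rangle$, where $\alpha$ and $\beta$ depend on $x$ only through $x_L$. They are independent, and $\beta\sim\mathcal N(0,\,p|x_L|^{2(p-1)}\mathrm{Id}_D)$. Hence
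$$V_0(G^{\rm heavy})=\alpha+\langle\beta,x_D\rangle,\qquad V_j(G^{\rm heavy})=\langle\beta,y_j\rangle/\sqrt p\quad(1\le j\le d).$$
The vectors $x_D,y_1,\dots,y_d$ are orthogonal. So these variables are uncorrelated, and those with $j\ge1$ have variance $|x_L|^{2(p-1)}\le1-\rho^2$.

The covariance matrices of $V(G^{\rm heavy})$ and $V(G^{\rm light})$ sum to the identity. Therefore, given $J^{\rm heavy}$, the variables $V_0(\tilde J),\dots,V_d(\tilde J)$ are independent Gaussians, with variance at least $\rho^2$ for $j\ge1$.

By (5), whatever the conditional means are, each $j\ge1$ contributes a factor of at most
$$(1+c\rho^2)^{-1/2}\le\rho^{-1}(1+c)^{-1/2}.$$
What remains is $\mathbb E^xe^{\theta V_0(\tilde J)}$. This is at most $e^{(1+\delta)\theta^2/2}$, by strict subgaussianity and $\sum_Ix_I^2=1$. Thus
$$\mathbb E^xe^{\Phi(J)}\le\rho^{-d}\,(1+c)^{-d/2}\,e^{(1+\delta)\theta^2/2+c\delta N}.$$

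*Step 3: average over the sphere.* For a fixed set $D$ of size $d+2$, the variable $|x_D|^2$ has law $\mathrm{Beta}(d/2+1,\ell/2)$. Summing over all such sets,
$$\mathbb E\rho^{-d}\le\binom N\ell\frac{\Gamma(N/2)}{\Gamma(N/2-\ell/2)\,(\ell/2)!}\le N^{2\ell}=e^{o(N)}.$$
Since $d=N-o(N)$, this proves (6). ∎

*Proof of (b).* Since $\mathbb Ex_1^8\le105N^{-4}$, Markov's inequality and a union bound show that $\|x\|_\infty\le N^{-1/3}$ with probability tending to one. Fix such an $x$. As $p\ge3$, (2) gives $|v_I|\le pN^{-2/3}$ for every $I$.

Fix a smooth nondecreasing function $\chi$ that equals the identity on $(-\infty,1]$ and is constant on $[2,\infty)$. Put
$$R=N^{7/6},\qquad\Phi(w)=-R\,\chi\big(Q_a(w)/R\big).$$
Then $|e^{\Phi(w)}-e^{-Q_a(w)}|\le e^{-R}$ for all $w$.

The first three derivatives of $u\mapsto\chi(|u|^2)$ in any unit direction are bounded independently of the dimension. The chain rule therefore gives
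$$|\partial_I^k\Phi|\le CR^{1-k/2}|v_I|^k\qquad(k=1,2,3),$$
with $C=C(t,\chi)$. In particular $|\partial_I\Phi|=O(N^{-1/12})$. So Lemma 2(b) applies with $\varepsilon_I$ a constant multiple of $|v_I|$, and
$$\mathbb E^xe^{-Q_a}\ge e^{-o(N)}\,\mathbb E^xe^{-Q_a(\sqrt{1-\delta}\,G)}-2e^{-R},$$
uniformly over such $x$. By (5), the Gaussian expectation equals
$$\Big(\frac{1-t}{1-t\delta}\Big)^{N/2}\exp\Big(-\frac{Na^2}{2(1-t\delta)}\Big)=e^{N\Psi(a)+o(N)}.$$
The term $2e^{-R}$ is negligible because $R/N\to\infty$. Averaging over $x$ finishes the proof. ∎

## 5. Proof of Theorem 1

The density of $\mu_{\rm sc}$ is at most $1/\pi$. So for real $s$ and $\eta>0$,
$$0\le\Omega(s+i\eta)-\Omega(s)\le\frac1{2\pi}\int_{\mathbb R}\log\Big(1+\frac{\eta^2}{\lambda^2}\Big)d\lambda=\eta.\tag{7}$$
Each function $s\mapsto\Omega(s+i\eta)$ is Lipschitz. Hence $\Omega$ is continuous on $\mathbb R$ and $\Omega(s)=O(1+|s|)$.

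### Upper bound

Fix a small $\eta>0$. We use Hölder's inequality, together with $Q_a\ge0$ and $|\lambda|\le|\lambda-i\eta|$ for real $\lambda$:
$$\mathbb E\big[e^{-Q_a}|\det(M(W)-\gamma a)|\big]\le\big(\mathbb Ee^{-Q_a}\big)^{1-\eta}\Big(\mathbb E|\det(M(W)-\gamma a-i\eta)|^{1/\eta}\Big)^\eta .$$
Apply Proposition 4(a) to the first factor. Apply Proposition 3, with $h=\eta^{-1}\log|\cdot-i\eta|$, to the second. By (3), (4) and (7), for all large $N$,
$$\mathbb E\,\mathrm{Crt}_t(B)\le\int_Be^{N\Sigma_\eta(a)}da,\qquad\Sigma_\eta(a)=\Sigma(a)+C\eta(1+a^2),$$
where $C$ depends only on $p$ and $t$.

Uniformly for small $\eta$, we have $\Sigma_\eta(a)\le C'-a^2/4$. So the integral is $O(e^{(N-1)\sup_B\Sigma_\eta})$, and $\sup_B\Sigma_\eta\to\sup_B\Sigma$ as $\eta\to0$. This proves the upper bound.

### Lower bound

**Lemma 5.** For $\lambda\in\mathbb R$ and $\tau>0$,
$$\frac1{2\tau}\int_{-\tau}^\tau\log|\lambda-s|\,ds\ \ge\ h_\tau(\lambda):=2\log|\lambda-i\tau|-\log|\lambda-9i\tau| .$$

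*Proof.* By scaling, assume $\tau=1$. The left side is smallest at $\lambda=0$, where it equals $-1$. If $\lambda^2\le2$, the right side is at most $\log3-\log9<-1$.

If $\lambda^2>2$, the left side equals $\frac12\int_0^1\log(\lambda^2-s^2)\,ds\ge\frac12\log(\lambda^2-1)$. The claim then follows from $(\lambda^2-1)(\lambda^2+81)\ge(\lambda^2+1)^2$. ∎

Fix $a\in B$ and $\eta\in(0,1)$ with $[a-\eta,a+\eta]\subset B$. Put $T=\operatorname{tr}h_{\gamma\eta}(M(W)-\gamma a)$. Jensen's inequality and Lemma 5, applied to each eigenvalue, give
$$\frac1{2\eta}\int_{a-\eta}^{a+\eta}|\det(M(W)-\gamma b)|\,db\ge e^T .$$
For $|b-a|\le\eta$, the inequality $|u+v|^2\le(1+\eta)|u|^2+(1+\eta^{-1})|v|^2$ gives
$$Q_b\le(1+\eta)Q_a+\frac{N\eta}{1-t}.$$
Therefore (3) yields
$$\mathbb E\,\mathrm{Crt}_t(B)\ge2\eta K_N\,e^{-N\eta/(1-t)}\;\mathbb Ee^{T-(1+\eta)Q_a}.\tag{8}$$

Hölder's inequality, with exponents $1+\eta$ and $1+1/\eta$, gives
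$$\mathbb Ee^{T-(1+\eta)Q_a}\ge\big(\mathbb Ee^{-Q_a}\big)^{1+\eta}\big(\mathbb Ee^{-T/\eta}\big)^{-\eta}.$$
Proposition 4(b) bounds the first factor from below. For the second, use Proposition 3 with $h=-h_{\gamma\eta}/\eta$, and note that by (7),
$$\int h_{\gamma\eta}(\lambda-\gamma a)\,\mu_{\rm sc}(d\lambda)=2\Omega(\gamma a+i\gamma\eta)-\Omega(\gamma a+9i\gamma\eta)\ge\Omega(\gamma a)-9\gamma\eta .$$
Inserting these bounds in (8) and using (4),
$$\liminf_{N\to\infty}\frac1N\log\mathbb E\,\mathrm{Crt}_t(B)\ge\Sigma(a)+\eta\Big(\Psi(a)-\frac1{1-t}-9\gamma\Big).$$
Let $\eta\to0$ and take the supremum over $a\in B$. This completes the proof of Theorem 1. ∎

## References

[ABC] A. Auffinger, G. Ben Arous, J. Černý, *Random matrices and complexity of spin glasses*, Comm. Pure Appl. Math. 66 (2013).

[AGZ] G. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

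[APSSS] M. Aizenman, R. Peled, J. Schenker, M. Shamis, S. Sodin, *Matrix regularizing effects of Gaussian perturbations*, Commun. Contemp. Math. 19 (2017).

[AT] R. Adler, J. Taylor, *Random Fields and Geometry*, Springer, 2007.

[AW] J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.

[BBM] G. Ben Arous, P. Bourgade, B. McKenna, *Exponential growth of random determinants beyond invariance*, arXiv:2105.05000.

[BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[C] S. Chatterjee, *A generalization of the Lindeberg principle*, Ann. Probab. 34 (2006).

[CDG] N. Cook, R. Ducatez, A. Guionnet, *Full large deviation principles for the largest eigenvalue of sub-Gaussian Wigner matrices*, arXiv:2302.14823.

[CLS] W.-K. Chen, T.-L. Lu, A. Sen, *Universality of annealed complexity in the spherical pure $p$-spin model*, arXiv:2610.23701.

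[FHL] K. Ford, A. Harper, Y. Lamzouri, *Extreme biases in prime number races with many contestants*, arXiv:1711.08539.

[GH] A. Guionnet, J. Husson, *Large deviations for the largest eigenvalue of Rademacher matrices*, Ann. Probab. 48 (2020).

[H] F.-H. Ho, *Hessian descent for spherical spin glasses with uniform log-Sobolev disorder*, arXiv:2504.10625.

[K] T. Kim, *Regularized bulk universality versus bounded-disorder nonuniversality for annealed complexity of spherical $p$-spin landscapes*, arXiv:2607.27613.

[KM] P. Kivimae, B. McKenna, *A universal lower bound for the complexity of Gaussian-divisible spin glasses*, arXiv:2610.23823.
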